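\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{On the Root-$n$ Accuracy of Approximate Leave-One-Out\\ with Block Penalties: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

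\begin{document}
\maketitle

\begin{abstract}
For sparse estimators, approximate leave-one-out (ALO) keeps the active set of the full-data fit fixed when an observation is deleted. Lin et al.\ recently proved that, for block penalties in the proportional regime, this changes the held-out loss by $O(\log^{3/2}(en)/\sqrt n)$ in expectation. Their theorem needs only three moments of the score.

We give a short, self-contained proof of that theorem, which also removes the logarithm from each of its conclusions. We write every fit as the solution of an equation $w=\Gamma\Psi(w)$, up to a forcing term, where $\Gamma$ is skew-symmetric and $\Psi$ is monotone and acts block by block. One stability inequality for this equation bounds the loss, prediction, coefficient and active-set errors by the same sum over blocks. The expectation of that sum is $O(n^{-1/2})$.
\end{abstract}

\noindent\textbf{Keywords:} cross-validation; group lasso; active-set stability; monotone operators; anti-concentration.

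\tableofcontents

\section{Introduction}

\subsection{Main challenge and summary of contributions}

Leave-one-out cross-validation (LO) requires one fit per observation. For smooth objectives, ALO replaces each of these fits by a Newton step from the full-data estimator \cite{RM20}. For sparsity-inducing penalties the step is taken within the active set of that estimator \cite{WZM18}. Deleting an observation does change the active set, so the error caused by this restriction has to be controlled.

The main theorem of Lin et al.\ \cite[Theorem 2.6]{LLM26} does so for penalties that split over blocks of bounded size. It allows correlated Gaussian features and heavy-tailed responses. Its proof rests on sixteen lemmas (Lemmas 3.1--3.9 and A.2--A.8 there). We prove it from three lemmas, under the same assumptions, and obtain the rate $n^{-1/2}$ in all of its conclusions. The savings have three sources.

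\begin{itemize}
\item \emph{One equation for all fits.} We place the loss and the penalty in a single blockwise map $\Psi$, and we place constraints in that map as well. Restricting to the active set then amounts to perturbing $\Psi$ on a few blocks, and every comparison of two fits follows from the same inequality (Lemma~\ref{lem:stab}). This replaces the hybrid competitor, the Bregman divergences, the normal-cone case analysis and the noncommuting resolvent identities of \cite{LLM26}.

\item \emph{One error sum, with a separate scale for each block.} All four errors are bounded by $\sum_kf_k(t_k)$, where $t_k$ measures the linear response of block $k$ and $f_k$ is nondecreasing (Lemma~\ref{lem:det}). Monotonicity allows us to integrate this sum by conditioning. No maximum over blocks is taken, so no logarithm appears. The score is neither truncated nor decomposed dyadically.

\item \emph{One exceptional event.} Anti-concentration holds conditionally on the responses (Lemma~\ref{lem:anti}), so we never need an upper bound on the empirical second moment of the scores. What remains to be excluded has exponentially small probability, and H\"older's inequality handles it.
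\end{itemize}

\subsection{Related work}

Auddy et al.\ \cite{AZRM24} bounded the ALO error for $\ell_1$ penalties in terms of the number of active-set changes. The closest work to ours is \cite{LLM26}, which contains the only earlier proof of the theorem that we know of. We use none of its results, but we keep several of its ideas. These are the trial point obtained by linearizing at the deleted fit, the contraction of the held-out score, and the approach to anti-concentration: clamping one block, bounding a density by a midpoint inequality, and dilating a convex set to measure a neighborhood of its boundary. Lemma~\ref{lem:anti} is a direct form of that approach, without the convolution step.

Bellec \cite{Bel25,Bel26} compares the Newton form of ALO with mean-field corrections, and in \cite{Bel26} obtains an $O(n^{-1/2})$ expected error for general strongly convex penalties. That result does not contain the theorem studied here, for two reasons:
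\begin{enumerate}
\item it assumes a bounded score, whereas here the score has only three moments;
\item it concerns the Newton predictions, whereas here one must bound the restricted fits and the change in the active set.
\end{enumerate}

Writing optimality conditions as a monotone operator plus a skew one is a known device in convex optimization; see Brice\~no-Arias and Combettes \cite{BC11}. Proximal fixed-point equations were used to derive ALO in \cite{WZM18}. Leaving out an observation and leaving out a predictor are the basic tools of El Karoui \cite{EK18}. Separating the signal direction from a Gaussian row is standard for single-index models and appears, for example, in \cite{Bel25}.

\subsection{Notation}

We write $\|\cdot\|$, $\|\cdot\|_{\op}$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $B(0,\rho)$ for a closed ball. The boundary of a set $K$ is $\partial K$, and $\vol$ is Lebesgue measure. The design $X$ has rows $x_j^\top$, and $X_i$ is $X$ without row $i$. Positive constants $c,C$ depend only on the constants in the assumptions and may change from line to line.

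\subsection{Organization}

Section~\ref{sec:model} states the theorem. Section~\ref{sec:proof} proves it from the three lemmas, and Section~\ref{sec:disc} comments on its scope. The lemmas are proved in Appendix~\ref{app}.

\section{Model, assumptions, and main result}\label{sec:model}

\subsection{Data model and regularizer}

The pairs $(y_j,x_j)\in\R\times\R^p$, $j\le n$, are i.i.d., and $y_j$ has conditional density $q(\cdot\mid x_j^\top\beta^*)$ given $x_j$. Put
\[
L_i(\beta)=\sum_{j\ne i}\ell(y_j;x_j^\top\beta),\qquad
F_i(\beta)=L_i(\beta)+\lambda_1r(\beta)+\frac\mu2\|\beta\|^2 .
\]
The deleted fit $b_i$ minimizes $F_i$, and the full fit $b$ minimizes $F_i(\beta)+\ell(y_i;x_i^\top\beta)$.

\begin{assumption}[Block penalty]\label{ass:pen}
We have $r(\beta)=\sum_{g=1}^Gr_g(\beta_g)$ for a deterministic partition into blocks of sizes $d_g\le d_0$. Each $r_g:\R^{d_g}\to[0,\infty)$ is convex, with $r_g(0)=0$ and $B(0,\rho_-)\subseteq\partial r_g(0)\subseteq B(0,\rho_+)$, where $\rho_->0$. Set
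\[
K_g=\lambda_1\partial r_g(0),\qquad \Phi_g=(\mu I+\lambda_1\partial r_g)^{-1}.
\]
Outside $K_g$, the map $\Phi_g$ is $C^2$ and $\|D^2\Phi_g\|\le C_\Phi$.
\end{assumption}

By definition, $\Phi_g(v)=0$ exactly when $v\in K_g$. In \cite{LLM26} each $r_g$ is also taken to be $C^3$ away from zero; we will not need this.

\subsection{Approximate leave-one-out on the active set}

For $D\in\{\mathsf A,\mathsf C\}$ define $D(b)=\prod_gD_g$ as follows. If $b_g=0$, then $D_g=\{0\}$. If $b_g\neq0$, then $D_g=\R^{d_g}$, except that for $D=\mathsf C$ and $d_g=1$ we take the half-line $D_g=\{a:ab_g\ge0\}$. Let $m_i^D$ minimize $F_i$ over $D(b)$, and set
\[
\Delta_i^D=b_i-m_i^D,\qquad
\Delta\ell_i^D=\ell(y_i;x_i^\top b_i)-\ell(y_i;x_i^\top m_i^D).
\]
The exact and restricted risk estimates are
\[
\LO=\frac1n\sum_i\ell(y_i;x_i^\top b_i),\qquad
\widetilde{\LO}^D=\frac1n\sum_i\ell(y_i;x_i^\top m_i^D).
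\]
Let $P$ and $P_i$ be the coordinate projectors onto the nonzero blocks of $b$ and of $b_i$.

\subsection{High-dimensional framework and other assumptions}

\begin{assumption}[Proportional regime]\label{ass:design}
We have $x_j\sim N(0,\Sigma)$ and, for fixed positive constants,
\[
\frac{c_\Sigma}pI\preceq\Sigma\preceq\frac{C_\Sigma}pI,\qquad
\delta_-\le n/p\le\delta_+,\qquad \|\beta^*\|^2\le B^2p.
\]
\end{assumption}

\begin{assumption}[Tuning]
Both $\lambda_1$ and $\mu$ are nonrandom and belong to a fixed compact subset of $(0,\infty)$.
\end{assumption}

\begin{assumption}[Loss]
The loss $\ell(y;z)$ is jointly measurable, and convex and $C^2$ in $z$. With primes denoting $z$-derivatives, $\ell''$ is at most $L_2$ and is $L_3$-Lipschitz in $z$. The null scores $\eta_j=\ell'(y_j;0)$ satisfy $\E|\eta_j|^3\le K_3$ and $\E\eta_j^2\ge v_->0$.
\end{assumption}

\begin{assumption}[Likelihood]\label{ass:lik}
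The density $q(y\mid u)$, taken with respect to a fixed $\sigma$-finite measure on a common support, is jointly measurable. For almost every $y$ it is positive and $C^2$ in $u$, and $\partial_u^2\log q(y\mid u)\ge-C_q$ for a constant $C_q\ge0$.
\end{assumption}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:pen}--\ref{ass:lik}, for $n,p\ge3$ and $D\in\{\mathsf A,\mathsf C\}$,
\begin{equation}\label{eq:main}
\sup_{i\le n}\E\left[|\Delta\ell_i^D|+|x_i^\top\Delta_i^D|+\|\Delta_i^D\|^2+\frac{\|P-P_i\|_F^2}{p}\right]\le\frac C{\sqrt n}.
\end{equation}
Consequently
\[
\E|\LO-\widetilde\LO^D|\le\E\Big[\frac1n\sum_i|\Delta\ell_i^D|\Big]\le\frac C{\sqrt n},
\qquad \frac1n\sum_i|\Delta\ell_i^D|=O_p(n^{-1/2}),
\]
and \eqref{eq:main} also holds with $I-P$ and $I-P_i$ in place of $P$ and $P_i$.
\end{theorem}

This contains \cite[Theorem 2.6]{LLM26}, where the bound is $C\log^{3/2}(en)/\sqrt n$ for the first three terms of \eqref{eq:main} and $C\log^{1/2}(en)/\sqrt n$ for the fourth.

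\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $i$ and $D$. Write $x=x_i$, $m=m_i^D$ and $\Delta=\Delta_i^D$, and let $W$ be the sum inside the expectation in \eqref{eq:main}. Let $\cF$ be the $\sigma$-field generated by the observations other than $i$, and let $y_{-i}$ and $\eta_{-i}$ be their responses and null scores. We bound $W$ by a sum over blocks, integrate that sum, and then treat the exceptional event.

\subsection{Existence, a fixed-point equation, and stability}

Call $Q=\prod_gQ_g$ a \emph{box} if each $Q_g\subseteq\R^{d_g}$ is closed, convex and contains $0$. Our objectives are continuous and strongly convex, so each has a unique minimizer over a box. For a fixed box, that minimizer is a measurable function of the data on which the objective depends there \cite[Theorem 14.37]{RW98}. The box $D(b)$ takes finitely many values, each on a measurable event, so $m$ is measurable too.

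For a box $Q$ define $\Phi^Q(v)=(\Phi_g^Q(v_g))_{g\le G}$ by
\[
\Phi_g^Q(v_g)=\arg\min_{a\in Q_g}\Big\{\frac\mu2\|a\|^2+\lambda_1r_g(a)-\langle v_g,a\rangle\Big\}.
\]
Note that $\Phi^Q(0)=0$. For $w=(v,z)\in\R^p\times\R^{n-1}$ set
\[
\Psi^Q(w)=\Big(\Phi^Q(v),\,\big(\ell'(y_j;z_j)\big)_{j\ne i}\Big),\qquad
\Gamma=\begin{pmatrix}0&-X_i^\top\\X_i&0\end{pmatrix},\qquad
\tilde x=\begin{pmatrix}x\\0\end{pmatrix}.
\]
We drop the superscript when $Q=\R^p$, which agrees with Assumption~\ref{ass:pen}, and write $\Psi^D$ when $Q=D(b)$. The map $\Psi^Q$ acts separately on $G$ \emph{penalty blocks} and $n-1$ scalar \emph{observation blocks}. The index $k$ runs over both kinds.

The optimality condition for minimizing $F_i$ over $Q$ is $\beta=\Phi^Q(-\nabla L_i(\beta))$. Hence, at the minimizer, the vector $w(\beta)=(-\nabla L_i(\beta),X_i\beta)$ solves $w=\Gamma\Psi^Q(w)$. For the full fit the condition is $b=\Phi(-\nabla L_i(b)-\alpha x)$, where $\alpha=\ell'(y_i;x^\top b)$. Thus $w^0=w(b_i)$, $w^1=w(b)-\alpha\tilde x$ and $w^2=w(m)$ satisfy
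\begin{equation}\label{eq:three}
w^0=\Gamma\Psi(w^0),\qquad w^1=\Gamma\Psi(w^1)-\alpha\tilde x,\qquad w^2=\Gamma\Psi^D(w^2).
\end{equation}
The first $p$ coordinates of $\Psi(w^0)$, $\Psi(w^1)$ and $\Psi^D(w^2)$ are $b_i$, $b$ and $m$. Put
\[
\Lambda=\max\{1/\mu,L_2\},\qquad S=1+|\ell'(y_i;x^\top b_i)|.
\]

\begin{lemma}[Stability]\label{lem:stab}
Let $\psi$ be either $\Psi^Q$ for a box $Q$, or a symmetric matrix with $0\preceq\psi\preceq\Lambda I$. Then every block of $\Psi^Q$ is $\Lambda$-Lipschitz, and $T(w)=w-\Gamma\psi(w)$ satisfies
\begin{equation}\label{eq:stab}
\|w-w'\|\le(1+\Lambda\|X_i\|_{\op})\,\|T(w)-T(w')\|\qquad\text{for all }w,w'.
\end{equation}
Moreover $|\alpha|\le S$, and the minimizer $\beta$ of $F_i$ over any box satisfies
\begin{equation}\label{eq:norm}
\|\beta\|\le\Lambda\|X_i\|_{\op}\|\eta_{-i}\|.
\end{equation}
\end{lemma}

The proof is in Section~\ref{app:stab}.

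\subsection{Deterministic comparison bound}

Define the \emph{margin} of a block by $\kappa_g=\dist(w_g^0,\partial K_g)$ for penalty blocks and $\kappa_k=\infty$ for observation blocks. Let $J$ be block diagonal, with $J_k$ the derivative of $\Psi_k$ at $w_k^0$ if $\kappa_k>0$, and $J_k=0$ otherwise. Each $\Psi_k$ is the $\Lambda$-Lipschitz gradient of a convex function, namely the loss or the conjugate of $\frac\mu2\|\cdot\|^2+\lambda_1r_g$. So $J$ is symmetric and $0\preceq J\preceq\Lambda I$. By \eqref{eq:stab}, the matrix $I-\Gamma J$ has an inverse of norm at most $1+\Lambda\|X_i\|_{\op}$.

Define the linear response and the block scales by
\begin{equation}\label{eq:u}
u=(I-\Gamma J)^{-1}\tilde x,\qquad t_k=S\|u_k\|+n^{-1/2},
\end{equation}
and the error sum by
\begin{equation}\label{eq:E}
\cE=\sum_kf_k(t_k),\qquad
f_k(t)=\begin{cases}t^2,&\kappa_k\le2t,\\ t^2\min\{t,1\},&\kappa_k>2t.\end{cases}
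\end{equation}
A block that moves by $t$ is charged $t^2$ if it lies near its activation boundary, and at most $t^3$ otherwise. Let $K_X=\sqrt{C_\Sigma}\,(1+2\sqrt{\delta_+})$.

\begin{lemma}[Comparison]\label{lem:det}
If $\|X\|_{\op}\le K_X$, then $W\le C\cE$.
\end{lemma}

The proof is in Section~\ref{app:det}.

\subsection{Expected error bound on the regular event}

Put $V=\|\eta_{-i}\|^2/(n-1)$ and define the $\cF$-measurable event
\[
\cA=\{\|X_i\|_{\op}\le K_X,\ V\ge v_-/4\}.
\]

\begin{lemma}[Small margins are rare]\label{lem:anti}
For almost every $y_{-i}$, every block $k$ and every $\varepsilon>0$,
\[
\Prob(\cA,\ \kappa_k\le\varepsilon\mid y_{-i})\le C\varepsilon .
\]
\end{lemma}

The proof is in Section~\ref{app:anti}. Since $f_k(t)\le t^3+t^2\ind_{\{\kappa_k\le2t\}}$, the lemma gives
\begin{equation}\label{eq:cube}
\E[\ind_\cA f_k(t)\mid y_{-i}]\le Ct^3\qquad\text{for all }t>0.
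\end{equation}
To use this at the random scale $t_k$, we separate the two directions of $x$ on which $S$ depends.

\paragraph{Rotating the held-out row.}
By Gram--Schmidt, choose an $\cF$-measurable orthogonal matrix $O$ whose first column is deterministic, such that $\Sigma^{1/2}\beta^*$ is a multiple of the first column and $\Sigma^{1/2}b_i$ lies in the span of the first two. Write $x=\Sigma^{1/2}O\xi$. Given $\cF$, the vector $\xi$ is standard Gaussian and $x^\top\beta^*$ is a deterministic multiple of $\xi_1$. Hence
\[
\cF,\qquad(\xi_1,\xi_2,y_i),\qquad(\xi_3,\dots,\xi_p)\qquad\text{are mutually independent.}
\]
Set
\[
R=(\xi_1^2+\xi_2^2)^{1/2},\qquad \zeta=1+|\eta_i|+R,\qquad\sigma=1+\sqrt V .
\]
Then $\E\zeta^3\le C$. Also $\E\sigma^3\le C$, because $\E V^{3/2}\le K_3$ by Jensen's inequality. On $\cA$, \eqref{eq:norm} gives $|x^\top b_i|\le R\|\Sigma^{1/2}b_i\|\le CR\sqrt V$, and therefore
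\begin{equation}\label{eq:S}
S\le1+|\eta_i|+L_2|x^\top b_i|\le C\sigma\zeta .
\end{equation}
By \eqref{eq:u}, $u=U\xi$ for an $\cF$-measurable matrix $U$ with $\|U\|_{\op}\le Cn^{-1/2}$ on $\cA$. Split $u=u'+u''$, where $u''=U(\xi_1,\xi_2,0,\dots,0)^\top$. The function $f_k$ is nondecreasing and $f_k(t)\le t^2$. Bounding a sum of two terms by twice the larger one, we get
\begin{equation}\label{eq:split}
f_k(t_k)\le f_k\big(2S\|u_k'\|+2n^{-1/2}\big)+4S^2\|u_k''\|^2 .
\end{equation}

\paragraph{Taking expectations.}
On $\cA$, the last terms of \eqref{eq:split} sum over $k$ to $4S^2\|u''\|^2\le C\sigma^2\zeta^2R^2/n$. The expectation of this bound is at most $Cn^{-1}\,\E\sigma^2\,(\E\zeta^3)^{2/3}(\E R^6)^{1/3}\le C/n$.

For the first term, condition on $(\cF,\xi_1,\xi_2,y_i)$. This fixes $\cA$, $f_k$, $S$, $\sigma$ and $\zeta$. On $\cA$, the vector $u_k'$ is then centered Gaussian, of dimension at most $d_0$, with covariance at most $(C/n)I$. So $\|u_k'\|$ is stochastically dominated by $C\gamma/\sqrt n$, where $\gamma$ is the norm of a standard Gaussian vector in $\R^{d_0}$ that is independent of the data. By \eqref{eq:S} and the monotonicity of $f_k$,
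\[
\E\big[\ind_\cA f_k\big(2S\|u_k'\|+2n^{-1/2}\big)\big]\le\E[\ind_\cA f_k(\tau)],\qquad
\tau=\frac{C\sigma\zeta(1+\gamma)}{\sqrt n}.
\]
Now $\sigma$ is a function of $y_{-i}$, and $(\zeta,\gamma)$ is independent of $\cF$. Conditioning on $(y_{-i},\zeta,\gamma)$ and applying \eqref{eq:cube} gives
\[
\E[\ind_\cA f_k(\tau)]\le C\,\E\tau^3\le Cn^{-3/2}\,\E\sigma^3\,\E\zeta^3\,\E(1+\gamma)^3\le Cn^{-3/2}.
\]
There are at most $n+p\le Cn$ blocks, so
\begin{equation}\label{eq:good}
\E[\cE\ind_\cA]\le Cn^{-1/2}.
\end{equation}

\subsection{The exceptional event and completion of the proof}

Let $\cH=\{\|X\|_{\op}\le K_X,\ V\ge v_-/4\}\subseteq\cA$. Lemma~\ref{lem:det} and \eqref{eq:good} give $\E[W\ind_\cH]\le Cn^{-1/2}$.

The operator norm of an $n\times p$ standard Gaussian matrix exceeds $\sqrt n+\sqrt p+t$ with probability at most $e^{-t^2/2}$ \cite[Theorem II.13]{DS01}. Hence $\Prob(\|X\|_{\op}>K_X)\le e^{-n/2}$, and each fixed moment of $\|X\|_{\op}$ is bounded. Next, $e^{-s}\le1-s+s^{3/2}$ for $s\ge0$. With $\theta=(v_-/(2K_3))^2$ this yields
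\[
\E e^{-\theta\eta_j^2}\le1-\theta v_-+\theta^{3/2}K_3\le e^{-\theta v_-/2},
\]
so $\Prob(V<v_-/4)\le e^{-(n-1)\theta v_-/4}$ by Markov's inequality. Thus $\Prob(\cH^c)\le2e^{-cn}$.

We have $|\ell(y_i;z)-\ell(y_i;0)|\le|\eta_i||z|+L_2z^2/2$ and $\|x\|\le\|X\|_{\op}$. Applying \eqref{eq:norm} to $b_i$ and $m$ shows that, on every dataset,
\[
W\le C(1+\|X\|_{\op})^4(1+\|\eta\|^2),\qquad \eta=(\eta_1,\dots,\eta_n).
\]
The $L^{3/2}$ norm of $1+\|\eta\|^2$ is at most $Cn$. H\"older's inequality with exponents $6$, $3/2$ and $6$ gives
\[
\E[W\ind_{\cH^c}]\le Cn\,\Prob(\cH^c)^{1/6}\le Cn^{-1/2}.
\]
This proves \eqref{eq:main}. The remaining assertions follow from averaging over $i$, Markov's inequality, and the identity $(I-P)-(I-P_i)=P_i-P$. \qed

\section{Discussion}\label{sec:disc}

\paragraph{Sharpness.}
The rate in \eqref{eq:main} cannot be improved. In the example that accompanies \cite[Proposition A.1]{LLM26}, with $\ell(y;z)=-z$, the $\ell_1$ penalty and $\Sigma=I/p$, each coordinate is nonzero in $b$ and zero in $b_i$ with probability at least $cp^{-1/2}$. The projector term alone then has expectation at least $cp^{-1/2}$.

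\paragraph{Scope.}
Like the theorem it reproves, Theorem~\ref{thm:main} concerns exact minimizers over the active set. It does not bound the further error of a Newton step. We have not treated \cite[Theorem 2.8]{LLM26}, a separate statement about maxima over $i$ under an additional tail assumption.

\section*{AI Disclosure}
This paper was written by an AI system. Its proofs have not been machine-checked.

\appendix
\section{Proofs for Section~\ref{sec:proof}}\label{app}

\subsection{Proof of Lemma~\ref{lem:stab}}\label{app:stab}

\begin{proof}
Write $\delta w=w-w'$, $\delta\psi=\psi(w)-\psi(w')$ and $\delta T=T(w)-T(w')$. We have
\begin{equation}\label{eq:coco}
\|\delta\psi\|^2\le\Lambda\langle\delta\psi,\delta w\rangle=\Lambda\langle\delta\psi,\delta T\rangle .
\end{equation}
The equality holds because $\Gamma$ is skew. For a matrix, the inequality is $\psi^2\preceq\Lambda\psi$. For $\Psi^Q$ it holds in each block: on observation blocks because $0\le\ell''\le L_2$, and on penalty blocks because $\Phi_g^Q$ inverts the subdifferential of a $\mu$-strongly convex function. In particular each block is $\Lambda$-Lipschitz. By Cauchy--Schwarz, \eqref{eq:coco} gives $\|\delta\psi\|\le\Lambda\|\delta T\|$. Since $\delta w=\delta T+\Gamma\delta\psi$, we obtain \eqref{eq:stab}.

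For \eqref{eq:norm}, take $\psi=\Psi^Q$, $w=w(\beta)$ and $w'=0$. Then $\Psi^Q(0)=(0,\eta_{-i})$, so $\|\beta\|\le\|\delta\psi\|\le\Lambda\|\delta T\|=\Lambda\|X_i^\top\eta_{-i}\|$.

Finally, \eqref{eq:coco} with $\psi=\Psi$ at $w^1,w^0$ gives $\alpha x^\top(b-b_i)\le0$. Put $\alpha_0=\ell'(y_i;x^\top b_i)$. By convexity, $\alpha-\alpha_0$ is a nonnegative multiple of $x^\top(b-b_i)$. Hence $\alpha(\alpha-\alpha_0)\le0$, and $|\alpha|\le|\alpha_0|\le S$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}}\label{app:det}

\begin{proof}
\noindent\textbf{Step 1: the linearization error.}
Let $N_k$ be the open ball of radius $\kappa_k$ about $w_k^0$. For a penalty block, $N_g$ lies either inside $K_g$, where $\Phi_g=0$, or outside $K_g$, where $\|D^2\Phi_g\|\le C_\Phi$. For an observation block, $\ell''$ is $L_3$-Lipschitz. So the remainder
\[
\rho(h)=\Psi(w^0+h)-\Psi(w^0)-Jh
\]
satisfies $\|\rho_k(h)\|\le C\|h_k\|^2$ when $\|h_k\|<\kappa_k$. It always satisfies $\|\rho_k(h)\|\le2\Lambda\|h_k\|$. Checking the two cases of \eqref{eq:E}, we find
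\begin{equation}\label{eq:taylor}
\|h_k\|\le t_k\quad\Longrightarrow\quad\|\rho_k(h)\|^2+t_k\|\rho_k(h)\|\le Cf_k(t_k).
\end{equation}

\noindent\textbf{Step 2: the full fit.}
By \eqref{eq:three} and \eqref{eq:u}, the point $w^0-\alpha u$ nearly solves the equation for $w^1$:
\[
(w^0-\alpha u)-\Gamma\Psi(w^0-\alpha u)=-\alpha\tilde x-\Gamma\rho(-\alpha u).
\]
Put $e=w^1-(w^0-\alpha u)$. Since $\|\alpha u_k\|\le t_k$, \eqref{eq:stab} and \eqref{eq:taylor} give $\|e\|^2\le C\|\rho(-\alpha u)\|^2\le C\cE$. Define
\[
a_k=t_k+\|e_k\|\ge\|w_k^1-w_k^0\|,\qquad\cB=\{k:\kappa_k\le a_k\}.
\]
Let $k\in\cB$. If $\|e_k\|\le t_k$, then $\kappa_k\le2t_k$ and $a_k^2\le4t_k^2=4f_k(t_k)$. Otherwise $a_k^2\le4\|e_k\|^2$. Therefore
\begin{equation}\label{eq:B}
\sum_{k\in\cB}a_k^2\le C\cE .
\end{equation}

\noindent\textbf{Step 3: the active set and the restricted map.}
For a penalty block $g\notin\cB$, the ball $N_g$ contains $w_g^1$, where $\Phi_g$ equals $b_g$. On $N_g$ the map $\Phi_g$ vanishes either everywhere or nowhere. In the second case, if $d_g=1$, it has constant sign by continuity. Hence $\Phi_g(N_g)\subseteq D_g$, and $b_g$ and $b_{i,g}$ are both zero or both nonzero. As $a_k\ge n^{-1/2}$, \eqref{eq:B} yields
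\begin{equation}\label{eq:proj}
\|P-P_i\|_F^2\le d_0|\cB|\le Cn\cE\le Cp\,\cE .
\end{equation}
An unconstrained minimizer that is feasible is also the constrained minimizer. So $\Psi_k^D=\Psi_k$ on $N_k$ for $k\notin\cB$, and $\Psi^D_k(w_k^1)=\Psi_k(w_k^1)$ for every $k$. Both maps are $\Lambda$-Lipschitz, and $w_k^0+h_k$ is within $2a_k$ of $w_k^1$ when $\|h_k\|\le t_k$. Thus
\begin{equation}\label{eq:agree}
\|h_k\|\le t_k\quad\Longrightarrow\quad
\|\Psi_k^D(w_k^0+h_k)-\Psi_k(w_k^0+h_k)\|\le4\Lambda a_k\ind_{\{k\in\cB\}}.
\end{equation}

\noindent\textbf{Step 4: the coefficients.}
Taking $h=0$ in \eqref{eq:agree} and using \eqref{eq:B} gives $\|\Psi^D(w^0)-\Psi(w^0)\|^2\le C\cE$. So $w^0$ nearly solves the equation for $w^2$, with residual
\[
w^0-\Gamma\Psi^D(w^0)=\Gamma\big(\Psi(w^0)-\Psi^D(w^0)\big).
\]
From now on let $h=w^2-w^0$ and $\nu=\Psi^D(w^2)-\Psi(w^0)$. The first $p$ coordinates of $\nu$ are $-\Delta$, and $\|\nu\|\le\Lambda\|h\|+\|\Psi^D(w^0)-\Psi(w^0)\|$. By \eqref{eq:stab} for $\Psi^D$,
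\begin{equation}\label{eq:coef}
\|h\|^2\le C\cE,\qquad\|\Delta\|^2\le\|\nu\|^2\le C\cE .
\end{equation}

\noindent\textbf{Step 5: the prediction and the loss.}
By \eqref{eq:three}, $h=\Gamma\nu$. Put $\omega=\nu-Jh=(I-J\Gamma)\nu$. Let $\bar u$ be $u$ with the signs of its last $n-1$ coordinates reversed. This reflection fixes $\tilde x$, commutes with $J$ and anticommutes with $\Gamma$. Hence $\tilde x=(I+\Gamma J)\bar u=(I-J\Gamma)^\top\bar u$, and
\[
S|x^\top\Delta|=S|\langle\tilde x,\nu\rangle|=S|\langle\bar u,\omega\rangle|\le\sum_kt_k\|\omega_k\| .
\]
If $\|h_k\|\le t_k$, then \eqref{eq:agree} gives $\|\omega_k\|\le\|\rho_k(h)\|+4\Lambda a_k\ind_{\{k\in\cB\}}$. If $\|h_k\|>t_k$, then the Lipschitz bound and \eqref{eq:agree} at zero give $\|\omega_k\|\le2\Lambda\|h_k\|+4\Lambda a_k\ind_{\{k\in\cB\}}$. By \eqref{eq:taylor} and $t_k\le a_k$, in both cases
\[
t_k\|\omega_k\|\le C\big(f_k(t_k)+\|h_k\|^2+a_k^2\ind_{\{k\in\cB\}}\big).
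\]
Summing, and using \eqref{eq:B} and \eqref{eq:coef}, we get $|x^\top\Delta|\le S|x^\top\Delta|\le C\cE$. Since $\|x\|\le K_X$, Taylor's theorem at $x^\top b_i$ gives
\[
|\Delta\ell_i^D|\le S|x^\top\Delta|+\tfrac12L_2K_X^2\|\Delta\|^2\le C\cE .
\]
Together with \eqref{eq:proj} and \eqref{eq:coef}, this proves $W\le C\cE$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anti}}\label{app:anti}

\begin{proof}
Observation blocks have infinite margin, so fix a penalty block $g$. Let $Z$ consist of the columns of $X_i$ in that block. Let $\Prob'$ denote probability conditional on $y_{-i}$ and the other columns of $X_i$. It suffices to show $\Prob'(\cA,\ \kappa_g\le\varepsilon)\le C\varepsilon$.

\medskip
\noindent\textbf{Step 1: clamp the block.}
Let $\breve\beta$ minimize $F_i$ over the box $Q=\{\beta:\beta_g=0\}$, and put
\[
s=\big(\ell'(y_j;x_j^\top\breve\beta)\big)_{j\ne i},\qquad Y=w(\breve\beta)_g=-Z^\top s .
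\]
The vector $s$ does not depend on $Z$, so it is constant under $\Prob'$. The vectors $\Psi^Q(w^0)$ and $\Psi(w^0)$ differ only in block $g$, by $\Phi_g(w_g^0)$. This has norm at most $\Lambda\kappa_g$, because $\Phi_g$ vanishes on $\partial K_g$. On $\cA$ we therefore have $\|w^0-\Gamma\Psi^Q(w^0)\|\le C\kappa_g$, and \eqref{eq:stab} gives $\|Y-w_g^0\|\le C\kappa_g$.

Also $\breve\beta=\Phi^Q(-X_i^\top s)$ has norm at most $\Lambda K_X\|s\|$ on $\cA$, so $\|\eta_{-i}\|\le\|s\|+L_2\|X_i\breve\beta\|\le C\|s\|$. Hence, for constants $c_1,C_1>0$,
\begin{equation}\label{eq:incl}
\cA\cap\{\kappa_g\le\varepsilon\}\subseteq\{\|s\|^2\ge c_1n,\ \dist(Y,\partial K_g)\le C_1\varepsilon\}.
\end{equation}
We may thus assume $\|s\|^2\ge c_1n$.

\medskip
\noindent\textbf{Step 2: the vector $Y$ has a bounded density.}
Almost surely, the density $\pi(Z)$ of $Z$ under $\Prob'$ is proportional to
\[
\prod_{j\ne i}e^{-x_j^\top\Sigma^{-1}x_j/2}\,q(y_j\mid x_j^\top\beta^*).
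\]
By Assumptions~\ref{ass:design} and~\ref{ass:lik}, $\nabla^2\log\pi\succeq-(c_\Sigma^{-1}+C_qB^2)p\,I$. Therefore
\[
\pi(Z+H)\,\pi(Z-H)\ge e^{-Cp\|H\|_F^2}\,\pi(Z)^2\qquad\text{for all }Z,H.
\]
For $h$ in the unit ball of $\R^{d_g}$, take $H=-sh^\top/\|s\|^2$. Then $p\|H\|_F^2\le C$, so
\[
\pi(Z)\le C\{\pi(Z+H)+\pi(Z-H)\}.
\]
Adding $H$ to $Z$ adds $h$ to $Y$. For a Borel set $E$, integration over $\{Z:Y\in E\}$ gives
\[
\Prob'(Y\in E)\le C\{\Prob'(Y-h\in E)+\Prob'(Y+h\in E)\}.
\]
Each probability on the right has integral $\vol(E)$ over $h\in\R^{d_g}$. Integrating over the unit ball, and using $d_g\le d_0$, we obtain $\Prob'(Y\in E)\le C\vol(E)$.

\medskip
\noindent\textbf{Step 3: the volume near the boundary.}
The gauge $\varphi(v)=\inf\{t>0:v\in tK_g\}$ equals $1$ on $\partial K_g$. It is subadditive and at most $\|v\|/(\lambda_1\rho_-)$, hence $C$-Lipschitz. So $\dist(Y,\partial K_g)\le C_1\varepsilon$ implies $|\varphi(Y)-1|\le\varepsilon'$, where $\varepsilon'=C\varepsilon$. If $\varepsilon'\ge1$ there is nothing to prove. Otherwise, since $\vol\{\varphi\le t\}=t^{d_g}\vol(K_g)$ and $K_g\subseteq B(0,\lambda_1\rho_+)$,
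\[
\vol\{|\varphi-1|\le\varepsilon'\}=\big[(1+\varepsilon')^{d_g}-(1-\varepsilon')^{d_g}\big]\vol(K_g)\le C\varepsilon .
\]
Step 2 and \eqref{eq:incl} complete the proof.
\end{proof}

\end{document}
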